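\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\ini}{in}
\newcommand{\cro}{\mathrm{cr}}
\newcommand{\nes}{\mathrm{ne}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{On crossing and nesting patterns in set partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A18; Secondary 05A05, 05A19, 05E10, 13P10}
\keywords{Set partitions, Pattern-avoidance, Moon polyominoes, Skew shapes,
Hecke insertion}

\begin{abstract}
Jel\'\i nek and Mansour proved that the patterns $12\dotsb k12\dotsb k$ and
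$12\dotsb kk\dotsb21$ are avoided by equally many set partitions, and that
this persists when a partition on larger symbols is placed before or after the
last $k$ symbols. We strengthen their theorem in three ways. In each of these
contexts, the crossing number and the nesting number have a symmetric joint
distribution. When smaller symbols follow the crossing, the identity becomes
an inequality, which is strict for all large sizes. Finally, exactly $k$
patterns are equivalent to $12\dotsb k12\dotsb k$ by a bijection that
preserves block minima.

The proofs rest on two theorems about fillings. For fillings with one 1-cell
in each column, we find the largest hereditary class of convex diagrams in
which the lengths of the longest increasing and decreasing chains are
symmetrically distributed; it contains all moon polyominoes. We also prove the
skew shape conjecture of Jel\'\i nek and Karpilovskij, for arbitrary row and
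column sums and for a wider class of diagrams.
\end{abstract}

\maketitle

\section{Introduction}

Number the blocks of a partition of $[n]=\{1,\dotsc,n\}$ in the order of their
minima, and let $\pi_i$ be the number of the block that contains $i$. We make
no distinction between the partition and its \emph{canonical sequence}
$\pi=\pi_1\dotsb\pi_n$. A partition \emph{contains} a partition $\sigma$,
called a \emph{pattern}, if one of its subsequences is order-isomorphic to
$\sigma$, and otherwise it \emph{avoids} $\sigma$. We write $p(n;\sigma)$ for
the number of $\sigma$-avoiding partitions of $[n]$. Two patterns are
\emph{equivalent}, written $\sigma\sim\sigma'$, if these numbers agree for
all~$n$.

This notion of avoidance is due to Sagan~\cite{Sag}. Jel\'\i nek and
Mansour~\cite{JM} proved that the \emph{$k$-crossing} $12\dotsb k12\dotsb k$ is
equivalent to the \emph{$k$-nesting} $12\dotsb kk\dotsb21$. More generally, put
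$\iota_k=12\dotsb k$ and $\delta_k=k\dotsb21$, and let $S+k$ be the sequence $S$
with all its terms increased by $k$. They showed that every partition $\tau$
satisfies
\begin{equation}\label{eq-jm}
\iota_k(\tau+k)\iota_k\sim\iota_k(\tau+k)\delta_k
\qquad\text{and}\qquad
\iota_k\iota_k(\tau+k)\sim\iota_k\delta_k(\tau+k).
\end{equation}
Their proof is a reduction to the theorems of Krattenthaler~\cite{Kra} and
Rubey~\cite{Rub} on fillings of diagrams.

For empty $\tau$, Chen, Guo and Pang~\cite{CGP} used Hecke insertion to obtain
a stronger statement: the sizes of the largest crossing and of the largest
nesting have a symmetric joint distribution. Guo and Poznanovi\'c~\cite{GP}
extended this to fillings of moon polyominoes with left-justified rows and at
most one 1-cell in each column, and Guo and Li~\cite{GL} gave another proof.
These results do not cover the second equivalence in \eqref{eq-jm}, which
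leads to polyominoes with justified columns. Transposition does not help,
because the restriction on the filling concerns the columns.

We prove the joint symmetry for every convex diagram that avoids two diagrams
of seven cells, called dents (Theorem~\ref{thm-joint}). This class includes all
moon polyominoes, and no larger hereditary class of convex diagrams has the
property. As a consequence, both equivalences in \eqref{eq-jm} are upgraded to
symmetric joint distributions, for every $\tau$ (Theorem~\ref{thm-crne}).

A dent destroys the symmetry. Jel\'\i nek and Karpilovskij~\cite{JK}
conjectured that a skew shape always has at least as many transversals without
an increasing chain of length $k$ as without a decreasing one. They proved
equality for skew shapes with no dent, and they report that the conjecture was
otherwise known only for $k\le2$. We prove it for all $k$, for arbitrary row
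and column sums, and for all convex diagrams whose dents have the same
orientation as those of a skew shape (Theorem~\ref{thm-ineq}). For partitions,
this settles the comparison of crossings with nestings when the first pair of
patterns in \eqref{eq-jm} is followed by smaller symbols
(Theorem~\ref{thm-suffix}).

Lastly, we prove a converse. The bijections of \cite{JM} preserve block minima,
and they relate the $k$-crossing to $k$ patterns, itself included. We show that
no other pattern admits such a bijection (Theorem~\ref{thm-class}).

Section~\ref{sec-basic} fixes the terminology and lists the results that we
quote. The two theorems on fillings are proved in Section~\ref{sec-fill} and
applied to partitions in Section~\ref{sec-part}. The converse occupies
Section~\ref{sec-class}.

\section{Basic notions and quoted results}\label{sec-basic}

\subsection{Diagrams and fillings}

A \emph{diagram} is a finite set of cells $(i,j)$, where the row index $i$
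grows upwards and the column index $j$ grows to the right. It is \emph{convex}
if each of its rows and columns is an interval. A \emph{subdiagram} is obtained
by deleting some rows and columns and closing the gaps, and a class of diagrams
is \emph{hereditary} if it is closed under this operation. A \emph{rectangle}
is a product $X\times Y$ of two nonempty intervals.

\begin{definition}
A \emph{moon polyomino} is a convex diagram in which the row sets of any two
columns are comparable by inclusion. A \emph{Ferrers shape} is a moon polyomino
whose columns start in the bottom row and have weakly increasing heights. A
\emph{skew shape} is a diagram that contains $[i',i]\times[j,j']$ whenever it
contains $(i,j)$ and $(i',j')$ with $i\ge i'$ and $j\le j'$.
\end{definition}

All three classes are hereditary and consist of convex diagrams.

\begin{definition}
The \emph{dent} $D^+$ is the $3\times3$ square without its top left and bottom
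right cells, and the dent $D^-$ is its mirror image. A diagram \emph{avoids} a
dent if it has no such subdiagram. It is \emph{dent-free} if it avoids both.
\end{definition}

Moon polyominoes are dent-free, and skew shapes avoid $D^-$.

A \emph{filling} assigns a nonnegative integer to each cell. It is
\emph{sparse} if all column sums are at most 1, \emph{semi-standard} if they
all equal 1, and a \emph{transversal} if all row and column sums equal 1. A
filling \emph{contains} a 0-1 matrix $M$ if it has a submatrix of the same
dimensions, with all cells inside the diagram, that is nonzero wherever $M$ is.
For a sequence $S$ over $[k]$, let $M(S,k)$ be the 0-1 matrix with $k$ rows
whose $j$-th column has its only 1-cell in row $S_j$. Put $I_k=M(\iota_k,k)$
and $J_k=M(\delta_k,k)$.

Let $\inc(F)$ and $\dec(F)$ be the largest $k\ge0$ such that the filling $F$
contains $I_k$ and $J_k$, respectively. For a word $w$, the same symbols denote
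the lengths of its longest strictly increasing and strictly decreasing
subsequences. In a convex diagram, every submatrix that lies inside the diagram
lies inside a maximal rectangle. Hence $\inc(F)$ and $\dec(F)$ are the maxima
of their values on the maximal rectangles.

\subsection{Quoted results}

The \emph{$K$-Knuth equivalence} of Buch and Samuel~\cite{BS} is the congruence
on words generated by
\begin{equation}\label{eq-knuth}
aa\equiv a,\qquad aba\equiv bab,\qquad acb\equiv cab,\qquad bac\equiv bca
\qquad(a<b<c).
\end{equation}
It preserves $\inc$ and $\dec$, and equivalent words remain equivalent when
they are restricted to an interval of the alphabet. Both properties are known,
and can be checked directly on \eqref{eq-knuth}.

An \emph{increasing tableau} is a Young tableau with strictly increasing rows
and columns. If its shape is $\lambda$, then its row reading word $w$ has
$\inc(w)=\lambda_1$, and $\dec(w)$ is the number of parts of $\lambda$. A
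\emph{set-valued tableau} has a nonempty set in each box, so that every choice
of one element from each box is a semistandard tableau. Let $K_{\lambda\alpha}$
count the set-valued tableaux of shape $\lambda$ in which each $i$ occurs
$\alpha_i$ times. This number vanishes if $|\lambda|>|\alpha|$, and it is the
Kostka number if $|\lambda|=|\alpha|$.

\begin{fact}[Hecke insertion \cite{BKSTY,BS,TY}; symmetry \cite{Buch}]
\label{fact-hecke}
Let $X$ be an interval and $\alpha=(\alpha_1,\dotsc,\alpha_r)$. The sequences
$(u_1,\dotsc,u_r)$ of strictly increasing words over $X$ with $|u_i|=\alpha_i$
are in bijection with the pairs $(P,Q)$, where $P$ is an increasing tableau
with entries in $X$ and $Q$ is a set-valued tableau of the same shape and of
content $\alpha$. The word $u_1\dotsb u_r$ is $K$-Knuth equivalent to the
reading word of $P$. The number $K_{\lambda\alpha}$ does not depend on the
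order of the terms of $\alpha$.
\end{fact}

The next fact combines the theorems of Schensted and Knuth with the symmetry of
the RSK correspondence; see \cite{Ful}.

\begin{fact}\label{fact-rsk}
The fillings of a rectangle are in bijection with the pairs $(P,Q)$ of
semistandard tableaux of equal shape, where the content of $P$ gives the row
sums and the content of $Q$ gives the column sums. The tableau $P$ determines
whether a given interval of rows contains $J_k$, and $Q$ determines whether a
given interval of columns contains $J_k$.
\end{fact}

Attach a variable $z_{ij}$ to each cell, so that monomials correspond to
fillings. Order the monomials lexicographically, with $z_{ij}>z_{i'j'}$ if
$i>i'$, or if $i=i'$ and $j<j'$. A \emph{$k$-minor} of a diagram is the
determinant of a $k\times k$ submatrix of $(z_{ij})$ that lies inside the
diagram. Its leading monomial is a copy of $J_k$. We work over $\mathbb C$, and
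we write $\ini\fa$ for the initial ideal of an ideal $\fa$.

\begin{fact}[Narasimhan \cite{Nar}, Sturmfels \cite{Stu}]\label{fact-gb}
The $k$-minors of a rectangle form a Gr\"obner basis.
\end{fact}

\begin{fact}[Pratt \cite{Pra}, Ray and West \cite{RW}]\label{fact-rw}
A permutation of length $l$ is contained in exactly $l^2+1$ permutations of
length $l+1$. It is contained in $\frac12(l^4+2l^3+l^2+4l+4)-j$ permutations of
length $l+2$, for some $j$ with $0\le j\le l-1$.
\end{fact}

For $l\ge2$, the Robinson--Schensted correspondence shows that $\delta_l$ is
contained in
\[
1+(l+1)^2+\tfrac14(l+2)^2(l-1)^2+\tfrac14(l+1)^2l^2
\]
permutations of length $l+2$. This corresponds to $j=l-1$, so $\delta_l$
attains the minimum.

\section{Increasing and decreasing chains in convex diagrams}\label{sec-fill}

\subsection{Maximal rectangles}

We say that a rectangle $X\times Y$ \emph{crosses} a rectangle $X'\times Y'$ if
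$X\subseteq X'$ and $Y\supseteq Y'$. Dents enter our arguments through the
following lemma; a related criterion for skew shapes appears in \cite{JK}.

\begin{lemma}\label{lem-rect}
Let $R$ and $R'$ be maximal rectangles of a diagram $\Pi$ that have a common
cell, and suppose that neither crosses the other. Then either $\Pi$ contains
$D^-$, or $\Pi$ contains $D^+$ and $R\cup R'$ is a skew shape.
\end{lemma}

\begin{proof}
Write $R=X\times Y$ and $R'=X'\times Y'$. If $X\subseteq X'$, then
$X\times(Y\cup Y')$ is a rectangle of $\Pi$, so $Y'\subseteq Y$ by maximality,
and $R$ crosses $R'$. The other three inclusions are excluded in the same way.
We may therefore assume that both ends of $X'$ are larger than the
corresponding ends of $X$.

Suppose that the same is true of $Y'$ and $Y$. Then $R\cup R'$ is a skew shape.
The row $i'$ just above $X$ belongs to $X'$. By the maximality of $R$, there is
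$j\in Y$ with $(i',j)\notin\Pi$, and necessarily $j\notin Y'$. Likewise, the
row $i$ just below $X'$ belongs to $X$, and $(i,j')\notin\Pi$ for some
$j'\in Y'\setminus Y$. If $(i_0,j_0)$ is a common cell of $R$ and $R'$, then
the rows $i<i_0<i'$ and the columns $j<j_0<j'$ induce $D^+$. In the remaining
case, the mirror image of this argument produces $D^-$.
\end{proof}

\subsection{Dent-free diagrams}

Let $R_1,\dotsc,R_r$ be the maximal rectangles of a diagram $\Pi$, listed in
the order of nonincreasing height. Define
\[
G_\Pi(\mathbf x,\mathbf y)=\sum_F\prod_{i=1}^r
x_i^{\inc(F|R_i)}y_i^{\dec(F|R_i)},
\]
where $F$ runs over the semi-standard fillings of $\Pi$.

\begin{theorem}\label{thm-joint}
If $\Pi$ is convex and dent-free, then
$G_\Pi(\mathbf x,\mathbf y)=G_\Pi(\mathbf y,\mathbf x)$. In particular, $\inc$
and $\dec$ have a symmetric joint distribution on the semi-standard fillings of
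$\Pi$. If $\Pi$ is a moon polyomino, then $G_\Pi$ depends only on the multiset
of its column heights.
\end{theorem}

The use of Hecke insertion for this kind of problem comes from \cite{CGP}, and
the use of $K$-Knuth equivalence from \cite{GP}. Instead of transforming
individual fillings, we will show that the sum of all fillings stays in a
commutative algebra. This algebra is an instance of the construction of Fomin
and Greene~\cite{FG}; a related bialgebra is studied in \cite{PP}.

For an interval $X$, let $\mathcal A(X)$ be the complex algebra whose basis
consists of the $K$-Knuth classes of words over $X$, multiplied by
concatenation. Let $h_k$ be the sum of the strictly increasing words of length
$k$, and let $\Lambda(X)$ be the subalgebra generated by $h_0=1,h_1,h_2,\dotsc$.

\begin{lemma}\label{lem-alg}
The algebras $\Lambda(X)$ have the following properties.
\begin{itemize}
\item[(a)] $\Lambda(X)$ is commutative.
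\item[(b)] For all $x,y\in\mathbb C$, the linear map
$w\mapsto x^{\inc(w)}y^{\dec(w)}w$ sends $\Lambda(X)$ into itself.
\item[(c)] If $X$ is cut into consecutive, possibly empty, intervals
$X_1,X_2,X_3$, then the linear map
$w\mapsto w|_{X_1}\otimes w|_{X_2}\otimes w|_{X_3}$ sends $\Lambda(X)$ into
$\Lambda(X_1)\otimes\Lambda(X_2)\otimes\Lambda(X_3)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g_\lambda$ be the sum of the reading words of the increasing tableaux of
shape $\lambda$ with entries in $X$. Fact~\ref{fact-hecke} gives
\[
h_{\alpha_1}\dotsb h_{\alpha_r}=\sum_\lambda K_{\lambda\alpha}\,g_\lambda .
\]
The right-hand side is symmetric in $\alpha$, which proves (a). Since the
Kostka matrix is invertible, induction on $|\lambda|$ shows that every
$g_\lambda$ lies in $\Lambda(X)$. Thus the $g_\lambda$ span $\Lambda(X)$. The
map in (b) multiplies each of them by a scalar, so (b) holds. The map in (c) is
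an algebra homomorphism, and it sends $h_k$ to
$\sum_{a+b+c=k}h_a\otimes h_b\otimes h_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-joint}]
By Lemma~\ref{lem-rect}, if $i<j$ and $R_j$ meets $R_i$, then $R_j$ crosses
$R_i$. We first construct tilings $\cT_0,\dotsc,\cT_r$ of $\Pi$ by rectangles,
such that
\begin{equation}\label{eq-inv}
\text{for $j>i$, the rectangle $R_j$ crosses every tile of $\cT_i$ that it
meets.}
\end{equation}
The tiles of $\cT_0$ are the columns of $\Pi$. To obtain $\cT_i$, cut each tile
of $\cT_{i-1}$ that meets $R_i$ into its parts below, inside and above $R_i$,
discard the empty parts, and merge the inner parts into the single tile $R_i$.

We only have to check \eqref{eq-inv} for a lower or upper part $Q'$ of a tile
$Q$ that was cut. Suppose that $R_j$ meets $Q'$, with $j>i$. Both $R_i$ and
$R_j$ cross $Q$, so they share a column. If they shared a row, then $R_j$ would
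cross $R_i$ and could not meet $Q'$. The rows of $R_j$ therefore form an
interval of rows of $Q$ that is disjoint from the rows of $R_i$. Hence $R_j$
crosses $Q'$.

For a rectangle $Q\subseteq\Pi$ with row set $X_Q$, let $w_Q(F)$ be the word
that lists the rows of the 1-cells of $F$ in $Q$ from left to right. Regard the
$x_l$ and $y_l$ as arbitrary complex numbers, and put
\[
v_i=\sum_F\Bigl(\prod_{l\le i}x_l^{\inc(w_{R_l}(F))}y_l^{\dec(w_{R_l}(F))}\Bigr)
\bigotimes_{Q\in\cT_i}w_Q(F)\ \in\ \bigotimes_{Q\in\cT_i}\mathcal A(X_Q).
\]
The columns are filled independently, so $v_0=h_1\otimes\dotsb\otimes h_1$. The
element $v_i$ arises from $v_{i-1}$ by three linear maps.
\begin{enumerate}
\item Split the factor of every tile that meets $R_i$, as in
Lemma~\ref{lem-alg}(c).
\item Multiply the middle factors, which all lie in $\mathcal A(X_{R_i})$, in
the left-to-right order of their tiles.
\item Apply the map of Lemma~\ref{lem-alg}(b), with parameters $x_i,y_i$, to
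the resulting factor.
\end{enumerate}
By Lemma~\ref{lem-alg} and induction, $v_i$ lies in $\bigotimes_Q\Lambda(X_Q)$.

Define $v'_i$ in the same way, but with every word read from right to left.
Then $v'_0=v_0$, and $v'_i$ arises from $v'_{i-1}$ by the same maps, except
that the order of multiplication in the second map is reversed. Since
$\Lambda(X_{R_i})$ is commutative, induction gives $v'_i=v_i$ for every $i$.
Now apply the linear functional that sends every tensor product of words to 1.
It sends $v_r$ to $G_\Pi(\mathbf x,\mathbf y)$. It sends $v'_r$ to
$G_\Pi(\mathbf y,\mathbf x)$, because reversal exchanges $\inc$ and $\dec$.
This proves the symmetry.

Let $\Pi$ be a moon polyomino, and let $X_1\supset\dotsb\supset X_r$ be the
distinct row sets of its columns. Then $R_i$ has row set $X_i$, and it meets
exactly the columns of height at least $|X_i|$. Let $u_i\in\mathcal A(X_i)$ be
the sum of the words $w_{R_i}(F)$ over the semi-standard fillings $F$ of these
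columns of $\Pi$, with the same weights as in $v_i$. Put $u_0=1$. Then $u_i$
is obtained by applying the map of Lemma~\ref{lem-alg}(b) to
\[
h_1^{a}\cdot u_{i-1}|_{X_i}\cdot h_1^{b},
\]
where $a+b$ is the number of columns of height $|X_i|$. By induction
$u_i\in\Lambda(X_i)$, so only the sum $a+b$ matters. Moreover, the restriction
from $\Lambda(X_{i-1})$ to $\Lambda(X_i)$ is the homomorphism
$h_k\mapsto\sum_j\binom dj h_{k-j}$, where $d=|X_{i-1}|-|X_i|$. It does not
depend on the position of $X_i$ inside $X_{i-1}$. Up to a translation of the
alphabet, $u_r$ is therefore determined by the multiset of column heights, and
$G_\Pi$ is the sum of its coefficients.
\end{proof}

By deleting zero columns, we obtain the same conclusions about the pair
$(\inc,\dec)$ for sparse fillings with a given number of 1-cells. For moon
polyominoes with left-justified rows, this is the main theorem of \cite{GP}.

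\subsection{Diagrams that avoid one dent}

\begin{theorem}\label{thm-ineq}
Let $\Pi$ be a convex diagram that avoids $D^-$, and let $k\ge1$. Among the
fillings of $\Pi$ with prescribed row and column sums, the number of those
avoiding $J_k$ is at most the number of those avoiding $I_k$.
\end{theorem}

The case of transversals of a skew shape is the conjecture of \cite{JK}. We
will compare two monomial orders on one determinantal ideal. Initial ideals
were applied to chains in stack polyominoes by Jonsson and Welker~\cite{JW},
and Khoroshkin~\cite{Kho} recently used ladder determinantal ideals to derive
the theorem of Backelin, West and Xin~\cite{BWX}.

We need a Gr\"obner basis for the union of two crossing rectangles. The next
lemma is also a consequence of the work of Seccia~\cite{Sec}; we include a
direct proof.

\begin{lemma}\label{lem-cross}
If a rectangle $R$ crosses a rectangle $R'$, then the $k$-minors of $R$ and the
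$k$-minors of $R'$ together form a Gr\"obner basis.
\end{lemma}

\begin{proof}
We work in the polynomial ring of the smallest rectangle containing
$R\cup R'$. In this rectangle, $R$ is an interval of rows and $R'$ is an
interval of columns. Let $\fa$ and $\fb$ be the ideals generated by their
$k$-minors, and fix a degree $d$. By the Cauchy decomposition (see \cite{Ful}),
the homogeneous polynomials of degree $d$ form the space
$\bigoplus_\lambda V_\lambda\otimes W_\lambda$. Here $V_\lambda$ and
$W_\lambda$ are the irreducible modules of the groups of invertible row
operations and column operations, and $\lambda$ runs over the partitions of $d$
for which both are nonzero. The ideal $\fa$ is stable under column operations,
and $\fb$ under row operations. Hence
\[
\fa_d=\bigoplus_\lambda A_\lambda\otimes W_\lambda,\qquad
\fb_d=\bigoplus_\lambda V_\lambda\otimes B_\lambda
\]
for some subspaces $A_\lambda\subseteq V_\lambda$ and
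$B_\lambda\subseteq W_\lambda$.

By Fact~\ref{fact-gb}, a monomial lies in $\ini\fa$ exactly when its filling
contains $J_k$ in $R$. By Fact~\ref{fact-rsk}, this is a property of the
tableau $P$. Let $a_\lambda$ count the tableaux $P$ of shape $\lambda$ with this
property. Define $b_\lambda$ in the same way from $\ini\fb$ and the tableaux
$Q$. The ideals $\fa$ and $\ini\fa$ have the same Hilbert series in the grading
by column sums. In degree $d$, this says that
$\sum(\dim A_\lambda)s_\lambda=\sum a_\lambda s_\lambda$, where the $s_\lambda$
are Schur polynomials with one variable for each column. These are linearly
independent, so $\dim A_\lambda=a_\lambda$. Similarly
$\dim B_\lambda=b_\lambda$. Consequently
\[
\dim(\fa\cap\fb)_d=\sum_\lambda a_\lambda b_\lambda=\dim(\ini\fa\cap\ini\fb)_d ,
\]
and so $\dim(\fa+\fb)_d=\dim(\ini\fa+\ini\fb)_d$. The inclusion
$\ini\fa+\ini\fb\subseteq\ini(\fa+\fb)$ is therefore an equality.
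\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ineq}]
We claim that the $k$-minors of $\Pi$ form a Gr\"obner basis. For a skew shape,
this is Narasimhan's theorem~\cite{Nar}, and it follows at once from
Fact~\ref{fact-gb}. Indeed, take a nonzero element of the ideal, written in the
variables of the shape. Its leading monomial is divisible by the leading
monomial of a $k$-minor of an enclosing rectangle. The top left and bottom
right cells of that minor belong to the skew shape, so all its cells do.

In general, Buchberger's criterion shows that it is enough to place any two
$k$-minors of $\Pi$ in a Gr\"obner basis that consists of $k$-minors of $\Pi$.
Let the two minors lie in maximal rectangles $R$ and $R'$. If these are
disjoint, then the two minors have no common variable, and they form a
Gr\"obner basis by themselves. If one rectangle crosses the other, we apply
Lemma~\ref{lem-cross}. Otherwise $R\cup R'$ is a skew shape by
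Lemma~\ref{lem-rect}. This proves the claim.

Consider the quotient of the polynomial ring of $\Pi$ by its $k$-minors, graded
by row and column sums. By the claim, the $J_k$-avoiding fillings form a basis
of the quotient. Now reverse the order of the variables within each row. The
leading monomial of every $k$-minor becomes its copy of $I_k$, so the division
algorithm shows that the $I_k$-avoiding fillings span the quotient. In each
graded component, a basis is no larger than a spanning set.
\end{proof}

If $\Pi$ is dent-free, then the theorem also applies to its mirror image, and
equality holds. The next corollary shows that this condition is necessary.

\begin{corollary}\label{cor-sharp}
For a convex diagram $\Pi$ that avoids at least one of the two dents, the
following are equivalent:
\begin{itemize}
\item[(a)] $\Pi$ is dent-free;
\item[(b)] $\inc$ and $\dec$ have a symmetric joint distribution on the sparse
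fillings of~$\Pi$;
\item[(c)] $I_2$ and $J_2$ are avoided by equally many sparse fillings of
$\Pi$.
\end{itemize}
Moreover, the dent-free convex diagrams form the largest hereditary class of
convex diagrams on whose semi-standard fillings $\inc$ and $\dec$ have a
symmetric joint distribution.
\end{corollary}

\begin{proof}
Theorem~\ref{thm-joint} shows that (a) implies (b), and (b) clearly implies
(c). Suppose that $\Pi$ avoids $D^-$ and contains $D^+$; the other case is
symmetric. The transversals of $D^+$ are $123$, $132$ and $213$. Only the first
avoids $J_2$, and the other two avoid $I_2$. So the inequality of
Theorem~\ref{thm-ineq} is strict for $k=2$ when the prescribed sums are 1 on
the rows and columns of a copy of $D^+$, and 0 elsewhere. Adding the
inequalities for all row and column sums of sparse fillings, we see that (c)
fails. The same summation over the semi-standard fillings of $D^+$ itself
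proves the last assertion.
\end{proof}

\section{Crossings and nestings in partitions}\label{sec-part}

\subsection{From partitions to fillings}

We use the coloring method of \cite{BWX,JM}, in a form that allows several
conditions at once. Let $\pi$ be a partition with $m$ blocks. Each cell of
$M(\pi,m)$ has four \emph{quadrants}; for instance, its upper left quadrant is
the submatrix strictly above it and strictly to its left. A \emph{quadrant
condition} requires that a specified quadrant of the cell contains a specified
matrix $M(S,k)$. We call a cell \emph{active} if its row has a 1-cell strictly
to its left. Since $\pi$ is canonical, every cell weakly below and weakly to
the right of an active cell is active.

Fix a set of quadrant conditions. Color a cell \emph{green} if it is active and
satisfies all these conditions, and \emph{red} otherwise.

\begin{lemma}\label{lem-color}
If each green 1-cell of $M(\pi,m)$ is moved to an arbitrary green cell of its
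column, then the result is the matrix of a partition with the same block minima
and the same coloring.
\end{lemma}

\begin{proof}
The first 1-cell of each row and all the cells to its left are red. Thus the
result is a partition with the same minima and the same active cells.

Consider one of the conditions and a cell $c$. If $c$ violates the condition,
then so does every cell in the specified quadrant of $c$. This quadrant is
therefore red, and it does not change. If $c$ satisfies the condition, choose
an occurrence of the required matrix whose nearest column is as far from $c$ as
possible. No 1-cell of this occurrence satisfies the condition, since its
quadrant would contain a more distant occurrence. These 1-cells are therefore
red, and the occurrence survives. (If the required matrix is empty, there is
nothing to prove.)
\end{proof}

The moves of Lemma~\ref{lem-color} divide the partitions of $[n]$ into
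\emph{classes}. The \emph{diagram of a class} consists of the green cells in
those columns whose 1-cell is green. The members of a class correspond
bijectively to the semi-standard fillings of its diagram, and the row sums of
the filling determine the block sizes.

\subsection{The joint distribution}

\begin{definition}
Let $\tau$ be a partition, possibly empty. We define $\cro_\tau(\pi)$,
$\nes_\tau(\pi)$, $\cro^\tau(\pi)$ and $\nes^\tau(\pi)$ to be the largest
$k\ge1$ such that $\pi$ contains
\[
\iota_k\iota_k(\tau+k),\qquad\iota_k\delta_k(\tau+k),\qquad
\iota_k(\tau+k)\iota_k,\qquad\iota_k(\tau+k)\delta_k,
\]
respectively. The value is 0 if there is no such $k$.
\end{definition}

The equivalences \eqref{eq-jm} compare the marginal distributions of these
statistics.

\begin{theorem}\label{thm-crne}
For every $\tau$, each of the pairs $(\cro_\tau,\nes_\tau)$ and
$(\cro^\tau,\nes^\tau)$ has a symmetric joint distribution on the partitions of
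$[n]$. This remains true if the set of block minima and the set of singleton
blocks are prescribed.
\end{theorem}

\begin{proof}
Let $\tau$ have $t$ blocks. For the first pair, impose the condition that the
upper right quadrant contains $M(\tau,t)$. It passes from a cell to all the
cells weakly below and to the left. Hence the green cells of each column form
an interval that starts in the bottom row, and the green cells of each row form
an interval. So the diagram of each class is a moon polyomino.

Let $S$ be a nonempty sequence over $[k]$. Then $\pi$ contains
$\iota_kS(\tau+k)$ if and only if its green filling contains $M(S,k)$. Indeed,
an occurrence of the pattern makes all the cells of its copy of $M(S,k)$ green.
Conversely, take a green copy of $M(S,k)$. Its top left cell is active, so the
first 1-cells of its $k$ rows precede it and form $\iota_k$. Its top right cell
supplies the occurrence of $\tau$.

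Thus $(\cro_\tau,\nes_\tau)$ is the pair $(\inc,\dec)$ of the green filling,
and Theorem~\ref{thm-joint} gives the symmetry within every class. The theorem
also applies when given rows are required to be zero, because these rows may be
deleted. By inclusion and exclusion, we may prescribe the exact set of zero
rows. Within a class, this set determines the singleton blocks.

For the second pair, we use the upper left quadrant instead. The diagrams are
now Ferrers shapes, and the top left cell of a green copy of $M(S,k)$ supplies
the occurrence of $\tau$. The first 1-cells of the $k$ rows precede this
occurrence, since its symbols are larger. The rest of the argument is
unchanged.
\end{proof}

The second pair needs only Ferrers shapes, so it can also be handled by the
results of \cite{CGP,GP}. The first pair is where Theorem~\ref{thm-joint} is
needed.

\begin{remark}
Block sizes cannot be prescribed in Theorem~\ref{thm-crne}, even for empty
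$\tau$; the same is observed for row sums in \cite{GP}. Among the partitions
with block sizes $2,3,2$, the value $(\cro,\nes)=(3,1)$ is attained only by
$1231223$, whereas $(1,3)$ is attained by $1223321$ and $1233221$.
\end{remark}

\subsection{Patterns that end with smaller symbols}

\begin{theorem}\label{thm-suffix}
Let $k\ge2$, let $\tau$ be a partition, and let $T$ be a nonempty sequence over
$[a]$. For $S\in\{\iota_k,\delta_k\}$, put
\[
\sigma(S)=\iota_{a+k}\,(\tau+a+k)\,(S+a)\,T,
\]
and let $\ell$ be the length of this pattern. Then
\[
p(n;\sigma(\delta_k))\le p(n;\sigma(\iota_k))
\]
for every $n$, and the inequality is strict whenever
$n>\ell+|T|+\max(|\tau|,1)$. The weak inequality remains true if the minimum
and the size of every block are prescribed.
\end{theorem}

\begin{proof}
Let $\tau$ have $t$ blocks. We impose two conditions: the upper left quadrant
contains $M(\tau,t)$, and the lower right quadrant contains $M(T,a)$. Activity
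and the first condition pass downwards and to the right, and the second
condition passes upwards and to the left. Hence the diagram of each class is a
skew shape.

As in the previous proof, $\pi$ contains $\sigma(S)$ if and only if its green
filling contains $M(S,k)$. The top left cell of a green copy supplies $\tau$,
the bottom right cell supplies $T$, and the first 1-cells of the $a+k$ rows
involved supply $\iota_{a+k}$. Theorem~\ref{thm-ineq} now gives the weak
inequality within every class, for all block sizes.

For strictness, one class suffices. Put $b=a+k+1$, take $e\ge0$, and consider
\[
\pi=1^e\,\iota_{b-1}\,(\tau+b-1)\,\underline{(a+1)}\,U\,
\underline{(a+2)\dotsb(a+k)}\;T\;\underline{b}\;(T+1),
\]
where $U=\tau+b$ if $\tau$ is nonempty, and $U$ is the single symbol $b$
otherwise. This is a partition of size $e+\ell+|T|+\max(|\tau|,1)+1$.

All the 1-cells that are not underlined are red, for the following reasons.
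First occurrences of symbols are not active. The 1-cells in the first $a$ rows
have too few rows below them, and those of $T+1$ have too few columns to their
right. Each 1-cell in the two copies of $\tau$ is preceded by fewer than $t$
distinct larger symbols.

In the $k+1$ underlined columns, only the rows $a+1,\dotsc,b$ can be green. The
top left cell of this square is red: it is preceded by only $t-1$ distinct
symbols larger than $b$ if $t>0$, and it is not active if $t=0$. The bottom
right cell is red because $T+1\ne T$. Every other cell of the square is green,
as witnessed by the displayed copies of $\tau$ and $T$. So the diagram of the
class of $\pi$ is a square of side $k+1$ without these two corners.

This diagram has only two $k\times k$ submatrices, at the bottom left and at
the top right. A copy of $I_k$ or $J_k$ in either of them extends to a unique
transversal. The two transversals coincide for $I_k$, and they differ for
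$J_k$. Thus more transversals avoid $I_k$ than $J_k$.
\end{proof}

For example, $p(n;123321)<p(n;123231)$ for all $n\ge9$. The tables of \cite{JM}
show that the two sequences first differ at $n=9$, with values $18846$ and
$18847$.

The \emph{skew sum} of two permutations is
$\alpha\ominus\beta=(\alpha+|\beta|)\beta$.

\begin{corollary}\label{cor-layer}
Let $\rho=\iota_{k_1}\ominus\dotsb\ominus\iota_{k_r}$, where the $k_i$ are
positive and have sum $k$. Then $p(n;\iota_k\rho)\ge p(n;\iota_k\delta_k)$ for
all $n$. If $k_1=\dotsb=k_{r-1}=1$, then equality holds for all $n$. Otherwise
the inequality is strict for all large~$n$.
\end{corollary}

\begin{proof}
Reverse the summands one at a time. A typical step replaces
$\alpha\ominus\iota_s\ominus\beta$ with $\alpha\ominus\delta_s\ominus\beta$,
where $s\ge2$. Put $\tau=\iota_{|\alpha|}\alpha$. If $\beta$ is empty, then the
step preserves the number of avoiding partitions, by \eqref{eq-jm}. Otherwise
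Theorem~\ref{thm-suffix} applies with $T=\beta$ and $a=|\beta|$.
\end{proof}

\section{Patterns strongly equivalent to $12\dotsb k12\dotsb k$}
\label{sec-class}

We call two patterns \emph{strongly equivalent} if they are avoided by equally
many partitions of $[n]$ with a prescribed set of block minima, for every $n$
and every such set.

\begin{theorem}\label{thm-class}
For every $k\ge1$, the patterns strongly equivalent to $12\dotsb k12\dotsb k$
are exactly the $k$ patterns
\[
12\dotsb k\;k(k-1)\dotsb(j+1)\;12\dotsb j,\qquad 1\le j\le k.
\]
\end{theorem}

The proof uses two lemmas on small transversals. For a permutation $\rho$ of
length $l$, let $N_\Gamma(\rho)$ be the number of transversals of a diagram
$\Gamma$ that contain $M(\rho,l)$. We say that $\rho$ \emph{has a top run} if
$\rho=\iota_p\ominus\beta$ for some $p\ge1$ and some possibly empty $\beta$.
Note that $\delta_l$ has a top run. Let $E_l$ be the square of side $l+1$
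without its top left cell.

\begin{lemma}\label{lem-small}
Let $\rho$ be a permutation of length $l\ge2$, and let $\Gamma$ be a Ferrers
shape with $s\le l+1$ rows and $s$ columns. If $\Gamma\ne E_l$, then
$N_\Gamma(\rho)=N_\Gamma(\delta_l)$. The number $N_{E_l}(\rho)$ equals $2l-1$
if $\rho$ has a top run, and $2l$ otherwise.
\end{lemma}

\begin{proof}
The case $s\le l$ is trivial, and the square of side $l+1$ is covered by
Fact~\ref{fact-rw}. Suppose that $s=l+1$ and that the top left cell is missing.
An occurrence of $\rho$ omits one 1-cell of the transversal, and this 1-cell
must lie in the first column or in the top row. The first type of occurrence is
possible only if $(l+1,2)\in\Gamma$, and then each cell of the first column
gives exactly one transversal of this type. The second type is possible only if
$(l,1)\in\Gamma$, and then each cell of the top row gives exactly one
transversal. Both types are possible only for $\Gamma=E_l$. This proves the
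first claim.

In $E_l$ there are $l$ transversals of each type. A transversal of both types
starts with $\rho_1$, and it continues with the sequence $\rho$ in which all
the terms greater than or equal to $\rho_1$ have been increased by one. Let
$\rho_p=l$. Deleting the maximum from this unique candidate gives $\rho$ if and
only if $\rho_{i+1}=\rho_i+1$ for $i<p$ and $\rho_i<\rho_1$ for $i>p$. This
says that $\rho$ has a top run.
\end{proof}

\begin{lemma}\label{lem-layer}
Let $\rho$ be a permutation of length $k\ge2$ such that
$N_\Gamma(\rho)=N_\Gamma(\delta_k)$ for every Ferrers shape $\Gamma$. Then
$\rho$ is a skew sum of increasing permutations.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-small}, $\rho$ has a top run. Suppose that the conclusion
fails, and remove top runs for as long as possible. We obtain
$\rho=\alpha\ominus\beta$, where $\alpha=\alpha'\ominus\iota_q$ with $q\ge1$,
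and $\beta$ has length $l\ge3$ and no top run. Let $\Sigma$ be the square of
side $k+2$. We will show that
\begin{equation}\label{eq-strict}
N_\Sigma(\alpha\ominus\beta)>N_\Sigma(\alpha\ominus\delta_l).
\end{equation}
This is a contradiction, because the right-hand side is at least
$N_\Sigma(\delta_k)$ by Fact~\ref{fact-rw}.

In a transversal of $\Sigma$, color a cell green if its upper left quadrant
contains $\alpha$. As in the proof of Lemma~\ref{lem-color}, each green cell
then has an occurrence of $\alpha$ made of red 1-cells in that quadrant, and
rearranging the green 1-cells among the green cells preserves the coloring.
Group the transversals by their coloring and their red 1-cells. Each group
corresponds to the set of transversals of a Ferrers shape $\Gamma$, formed by
the green cells in the rows and columns that have no red 1-cell. For
$\gamma\in\{\beta,\delta_l\}$, the group contributes $N_\Gamma(\gamma)$ to
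$N_\Sigma(\alpha\ominus\gamma)$.

If $\Gamma$ is nonempty, then there are at least $|\alpha|$ red 1-cells, so
$\Gamma$ has at most $l+2$ rows. If it has exactly $l+2$ rows, then the red
1-cells form a single occurrence of $\alpha$, which lies above and to the left
of every green cell. In that case $\Gamma$ is a square, and
$N_\Gamma(\beta)\ge N_\Gamma(\delta_l)$ by Fact~\ref{fact-rw}. For smaller
$\Gamma$, Lemma~\ref{lem-small} gives the same inequality, and it is strict for
$\Gamma=E_l$.

It remains to find a group with $\Gamma=E_l$. Let $r_0<r_1<\dotsb<r_q$ be the
numbers $l+1,l+3,l+4,\dotsc,l+q+2$, and take the permutation
\[
\alpha'\ominus\bigl(r_0\dotsb r_{q-1}\;\underline{1}\;r_q\;
\underline{2\dotsb l\,(l+2)}\bigr).
\]
Each 1-cell that is not underlined has fewer than $|\alpha|$ 1-cells in its
upper left quadrant, so it is red. The same holds for the cell in row $l+2$ and
the first underlined column. All the other cells in the underlined rows and
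columns are green, as witnessed by $\alpha'$ together with
$r_0\dotsb r_{q-1}$ or with $r_1\dotsb r_q$. Thus $\Gamma=E_l$, and
\eqref{eq-strict} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-class}]
The $j$-th pattern of the list is $\iota_j(\tau+j)\iota_j$ with
$\tau=\iota_{k-j}\delta_{k-j}$. By \cite{JM}, or by Theorem~\ref{thm-crne}, it
is strongly equivalent to $\iota_j(\tau+j)\delta_j=\iota_k\delta_k$. The case
$j=k$ is the $k$-crossing.

Conversely, let $\sigma$ be strongly equivalent to $\iota_k\delta_k$. The
unique smallest partition that contains a pattern is the pattern itself. Hence
$\sigma$ has size $2k$ and block minima $1,\dotsc,k$, which means that
$\sigma=\iota_k\rho$ for a sequence $\rho$ of length $k$ over $[k]$. This
settles the case $k=1$, so let $k\ge2$.

Apply Lemma~\ref{lem-color} with no quadrant conditions. Each class consists of
all the partitions of $[n]$ with a given set of minima. Its diagram is a
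Ferrers shape, and every Ferrers shape arises in this way. As in the proof of
Theorem~\ref{thm-crne}, a partition contains $\sigma$ exactly when its green
filling contains $M(\rho,k)$. So, in every Ferrers shape, $M(\rho,k)$ and $J_k$
are contained in equally many semi-standard fillings.

Consider the rectangle with $k+1$ rows and $k$ columns. Its semi-standard
fillings that contain $M(\rho,k)$ are obtained by inserting a zero row into
this matrix. The $k+1$ insertions give distinct results only if the matrix has
no zero row. They do give distinct results for $J_k$, so $\rho$ is a
permutation.

Zero rows are now irrelevant to containment. Inclusion and exclusion over the
set of zero rows therefore gives $N_\Gamma(\rho)=N_\Gamma(\delta_k)$ for every
Ferrers shape $\Gamma$. By Lemma~\ref{lem-layer}, $\rho$ is a skew sum of
increasing permutations. By Corollary~\ref{cor-layer}, all the summands except
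possibly the last have length one. Thus $\sigma$ is on the list.
\end{proof}

\section{Concluding remarks}

As explained in \cite{JK}, the skew shape conjecture implies that
$\alpha\ominus\iota_k\ominus\beta$ is avoided by at least as many permutations
of each length as $\alpha\ominus\delta_k\ominus\beta$. By
Theorem~\ref{thm-ineq}, this now holds for all $k$. After iteration and
reflection, it shows that every layered permutation pattern is avoided at least
as often as the monotone pattern of the same length.

Theorem~\ref{thm-joint} cannot be extended to arbitrary 0-1 fillings, since
de~Mier~\cite{dM} has found a counterexample in a Ferrers shape. Our proof of
Theorem~\ref{thm-ineq} compares dimensions, and it does not give an explicit
injection.

We have not been able to replace strong equivalence with ordinary equivalence
in Theorem~\ref{thm-class}. Corollary~\ref{cor-layer} does so only among the
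patterns $\iota_k\rho$ in which $\rho$ is a skew sum of increasing
permutations. The unrestricted statement is false for $k=2$, because
$1123\sim1212$, and it is true for $k=3$; both facts are in \cite{JM}. We leave
it open for $k\ge4$.

\begin{thebibliography}{99}

\bibitem{BWX} J.~Backelin, J.~West and G.~Xin, Wilf-equivalence for singleton
classes, \emph{Adv. in Appl. Math.} 38 (2007), 133--148.

\bibitem{Buch} A.~S.~Buch, A Littlewood--Richardson rule for the $K$-theory of
Grassmannians, \emph{Acta Math.} 189 (2002), 37--78.

\bibitem{BKSTY} A.~S.~Buch, A.~Kresch, M.~Shimozono, H.~Tamvakis and A.~Yong,
Stable Grothendieck polynomials and $K$-theoretic factor sequences,
\emph{Math. Ann.} 340 (2008), 359--382.

\bibitem{BS} A.~S.~Buch and M.~J.~Samuel, $K$-theory of minuscule varieties,
\emph{J. Reine Angew. Math.} 719 (2016), 133--171.

\bibitem{CGP} W.~Y.~C.~Chen, P.~L.~Guo and S.~X.~M.~Pang, Vacillating Hecke
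tableaux and linked partitions, arXiv:1405.3849.

\bibitem{FG} S.~Fomin and C.~Greene, Noncommutative Schur functions and their
applications, \emph{Discrete Math.} 193 (1998), 179--200.

\bibitem{Ful} W.~Fulton, \emph{Young Tableaux}, Cambridge University Press,
1997.

\bibitem{GL} T.~Guo and G.~Li, Hecke growth diagrams, and maximal increasing
and decreasing sequences in fillings of stack polyominoes, arXiv:2408.16211.

\bibitem{GP} T.~Guo and S.~Poznanovi\'c, Hecke insertion and maximal increasing
and decreasing sequences in fillings of stack polyominoes, arXiv:1911.07799.

\bibitem{JK} V.~Jel\'\i nek and M.~Karpilovskij, Fillings of skew shapes
avoiding diagonal patterns, \emph{Discrete Math. Theor. Comput. Sci.} 22:2
(2021), \#8.

\bibitem{JM} V.~Jel\'\i nek and T.~Mansour, On pattern-avoiding partitions,
\emph{Electron. J. Combin.} 15 (2008), \#R39; arXiv:math/0703898.

\bibitem{JW} J.~Jonsson and V.~Welker, A spherical initial ideal for Pfaffians,
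\emph{Illinois J. Math.} 51 (2007), 1397--1407.

\bibitem{Kho} A.~Khoroshkin, Commutative bishuffle algebras and pattern
avoidance, arXiv:2611.29782.

\bibitem{Kra} C.~Krattenthaler, Growth diagrams, and increasing and decreasing
chains in fillings of Ferrers shapes, \emph{Adv. in Appl. Math.} 37 (2006),
404--431.

\bibitem{dM} A.~de~Mier, On the symmetry of the distribution of $k$-crossings
and $k$-nestings in graphs, \emph{Electron. J. Combin.} 13 (2006), \#N21.

\bibitem{Nar} H.~Narasimhan, The irreducibility of ladder determinantal
varieties, \emph{J. Algebra} 102 (1986), 162--185.

\bibitem{PP} R.~Patrias and P.~Pylyavskyy, Combinatorics of $K$-theory via a
$K$-theoretic Poirier--Reutenauer bialgebra, \emph{Discrete Math.} 339 (2016),
1095--1115.

\bibitem{Pra} V.~R.~Pratt, Computing permutations with double-ended queues,
parallel stacks and parallel queues, \emph{Proc. 5th ACM Symposium on Theory of
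Computing} (1973), 268--277.

\bibitem{RW} N.~Ray and J.~West, Posets of matrices and permutations with
forbidden subsequences, \emph{Ann. Comb.} 7 (2003), 55--88.

\bibitem{Rub} M.~Rubey, Increasing and decreasing sequences in fillings of moon
polyominoes, \emph{Adv. in Appl. Math.} 47 (2011), 57--87.

\bibitem{Sag} B.~E.~Sagan, Pattern avoidance in set partitions, \emph{Ars
Combin.} 94 (2010), 79--96.

\bibitem{Sec} L.~Seccia, Knutson ideals of generic matrices, \emph{Proc. Amer.
Math. Soc.} 150 (2022).

\bibitem{Stu} B.~Sturmfels, Gr\"obner bases and Stanley decompositions of
determinantal rings, \emph{Math. Z.} 205 (1990), 137--144.

\bibitem{TY} H.~Thomas and A.~Yong, Longest increasing subsequences,
Plancherel-type measure and the Hecke insertion algorithm, \emph{Adv. in Appl.
Math.} 46 (2011), 610--642.

\end{thebibliography}

\end{document}
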